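# Sharp blow-up criteria and periodic solutions for $u''''+qu''+f(u)=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino and Mosconi proved a Liouville theorem for $u''''+qu''+f(u)=0$ with $q\le0$, assuming power superlinearity. They pointed out that no optimal condition of Keller–Osserman type is known, even for $q=0$. We give necessary and sufficient conditions for blow-up, valid for every real $q$. For odd nondecreasing $f=F'$ the condition is $\int^\infty t^{-1/2}F(t)^{-1/4}dt<\infty$. For asymmetric $f$ of regular growth, $F(t)^{-1/4}$ must be replaced by the logarithmic mean of $F(t)^{-1/4}$ and $F(-t)^{-1/4}$. We also extend their existence theorem for periodic solutions from almost every $q$ to every $q$, and lower its constant $24$ to the optimal value $200/9$.

## 1. Introduction

We study
$$u''''+qu''+f(u)=0,\tag{1}$$
where $q\in\mathbb R$ and $f$ is locally Lipschitz. Put $F(t)=\int_0^tf$. A maximal solution is *entire* if it is defined on $\mathbb R$; otherwise it *blows up*. The energy
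$$E=u'u'''-\tfrac12(u'')^2+\tfrac q2(u')^2+F(u)$$
is constant along solutions. We often assume
$$tf(t)\ge0\quad\text{for all }t.\tag{S}$$

### Previous results

Blow-up for (1) occurs through oscillations. It was proved for $q\le0$ by Gazzola–Pavani [7] and Gazzola–Karageorgis [6], and for $q>0$ by Radu–Toundykov–Trageser [13] and Ferreira–Moreira dos Santos [5]. All these works require $|f(t)|\ge c|t|^{1+\varepsilon}$ at both ends, together with further hypotheses.

Marino and Mosconi [10, Theorem 1.5] showed that this lower bound and (S) suffice: if $q\le0$, every entire solution is constant. In the other direction, Berchio, Ferrero, Gazzola and Karageorgis [1] showed that all solutions are entire if $tf(t)>0$ for $t\neq0$ and $f$ grows at most linearly at one end. The problem of closing this gap is raised in [10, §1.1].

Kon'kov and Shishkov [9] later proved a higher order Keller–Osserman theorem for inequalities $\sum_{|\beta|=m}\partial^\beta a_\beta(x,u)\ge g(|u|)$. It needs a right-hand side of one sign, so it does not apply to oscillating solutions of (1).

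For periodic solutions, let $F\in C^2$ with $F\ge F(0)=0$. Theorems 1.8 and 1.11 of [10] give a nonconstant periodic solution

- for *almost every* $q>0$ with $24\limsup_{t\to-\infty}F(t)/t^2<q^2<4F''(0)$;
- for every $q>0$ with $4F''(0)<q^2<2\liminf_{|t|\to\infty}F(t)/t^2$.

Results under symmetry assumptions, for particular nonlinearities, or under conditions on the energy surface are in [2, 5, 8, 12].

### New results

**Theorem 1.** *Assume (S) and let $q\in\mathbb R$.*

*(a) Suppose that*
$$\int^\infty\big(F(t)^{-1/4}+F(-t)^{-1/4}\big)\frac{dt}{\sqrt t}<\infty.\tag{KO}$$
*Then every entire solution satisfies $\|u\|_\infty\le K(f,q,E)$, and some solutions blow up. If $q\le0$, every entire solution is constant.*

*(b) Let $f^*(t)=\max_{|s|\le t}|f(s)|$. If $\int^\infty t^{-3/4}f^*(t)^{-1/4}dt=\infty$, every solution is entire.*

*(c) If $f$ is odd and nondecreasing, then some solution blows up if and only if (KO) holds. For $q\le0$, this is also equivalent to all entire solutions being constant.*

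Part (a) contains [10, Theorem 1.5] and needs no pointwise lower bound on $|f|$. For asymmetric $f$, however, (KO) is not necessary for blow-up. The correct condition involves the logarithmic mean
$$\Lambda(a,b)=\int_0^1a^sb^{1-s}\,ds=\frac{a-b}{\log a-\log b},\qquad \Lambda(a,a)=a.$$
Call a positive function $g$ on a half-line $[t_0,\infty)$, $t_0>0$, a *gauge* if $g(t)/t$ is nondecreasing and $g(t)/t^p$ is nonincreasing for some $p\ge1$.

**Theorem 2.** *Assume (S) and let $q\in\mathbb R$. Let $g_\pm$ be gauges, and put*
$$\mathcal I=\int^\infty\Lambda\big(g_+(t)^{-1/4},g_-(t)^{-1/4}\big)\frac{dt}{t^{3/4}}.$$

*(a) If $|f(\pm t)|\ge g_\pm(t)$ for large $t$ and $\mathcal I<\infty$, every entire solution satisfies $\|u\|_\infty\le K(f,q)$. If $q\le0$, every entire solution is constant.*

*(b) If $|f(\pm t)|\le g_\pm(t)$ for large $t$ and $\mathcal I=\infty$, every solution is entire.*

If $|f(\pm t)|$ is comparable to $g_\pm(t)$ for large $t$, then $F(\pm t)$ is comparable to $tg_\pm(t)$. This gives the following criterion.

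**Corollary.** *Assume (S), and let $|f(\pm t)|$ be comparable to gauges for large $t$. This holds, for instance, if $1\le tf'(t)/f(t)\le p$ for large $|t|$. Then, for every $q$, some solution of (1) blows up if and only if*
$$\int^\infty\Lambda\big(F(t)^{-1/4},F(-t)^{-1/4}\big)\frac{dt}{\sqrt t}<\infty .$$
*For $q\le0$, this is also equivalent to all entire solutions being constant.*

Here are two examples, with $a\ge0$ and $t$ large.

- If $|f(\pm t)|=t(\log t)^a$, blow-up occurs exactly when $a>4$.
- If $f(t)=t^p$ with $p>1$, and $|f(-t)|=t(\log\log t)^a$, blow-up again occurs exactly when $a>4$.

The pair $(g_+,g_-)=(t^2,t\log t)$ produces blow-up, while $(t\log t,t\log t)$ and $(t^2,t)$ do not. So, unlike in the second order theory, the two ends cannot be tested separately.

For $q>0$, suppose that Theorem 1(a) or 2(a) applies and that $f(t)/t>q^2/4$ for $t\ne0$. Then $0$ is the only entire solution, by Lemma 4 below. This extends the non-existence theorem of [5].

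**Theorem 3.** *Let $F\in C^2$, $F\ge F(0)=0$ and $q>0$. Put*
$$\alpha=\min\Big\{\limsup_{t\to-\infty}\frac{F(t)}{t^2},\ \limsup_{t\to+\infty}\frac{F(t)}{t^2}\Big\}\in[0,\infty].$$

*(a) If $q^2>\min\{4F''(0),\frac{200}9\alpha\}$, then (1) has a nonconstant periodic solution.*

*(b) If $q^2>\frac{200}9\alpha$ and (S) holds, there is such a solution with any prescribed energy $E<0$.*

*(c) The constant $200/9$ is optimal. Given numbers $\alpha,q>0$ with $q^2<\frac{200}9\alpha$, the convex potential $F(t)=\alpha t^2+K(e^t-1-t)$ admits no nonzero periodic solution when $K$ is large.*

Part (a) contains both existence theorems of [10]. When $q^2>4F''(0)>0$, it also follows from the Lyapunov centre theorem. The constant $4$ is known to be optimal, by the example $f(t)=t+t^3$ [12, Theorem 9.1.1].

We do not claim a necessary and sufficient blow-up condition for every $f$ satisfying (S). The characterization covers the classes in Theorem 1(c) and the Corollary.

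We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided bound. Unless stated otherwise, constants depend only on $f$, $q$ and the gauges.

## 2. Proof of Theorem 1

On a compact interval of length at least $l>0$, the Landau–Kolmogorov inequalities in the sup norm are
$$\|u^{(j)}\|\le C_l\big(\|u\|+\|u\|^{1-j/4}\|u''''\|^{j/4}\big),\qquad j=1,2,3.$$
For a solution of (1), the case $j=2$ and Young's inequality give $\|u''''\|\le C(\|u\|+\|f(u)\|)$. Hence
$$\|u^{(j)}\|\le C(l,q)\big(\|u\|+\|u\|^{1-j/4}\|f(u)\|^{j/4}\big).\tag{2}$$
In particular, bounded solutions have bounded derivatives, and a solution is unbounded near a blow-up point.

The next lemma uses standard convex auxiliary functions (compare [7, 11, 12]). The case $q\le0$ is [11, Theorem 3.1].

**Lemma 4.** *Assume (S). Suppose that $q\le0$, or that $tf(t)>q^2t^2/4$ for $t\ne0$. Then bounded entire solutions are constant.*

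*Proof.* Let $H=(u')^2-uu''$. Then
$$\big(H-\tfrac q2u^2\big)''=(u'')^2-q(u')^2+uf(u),\qquad H''=\big(u''+\tfrac q2u\big)^2+uf(u)-\tfrac{q^2}4u^2.$$
A bounded convex function on $\mathbb R$ is constant. So $u''\equiv0$ in the first case and $u\equiv0$ in the second. ∎

Put $F_*(t)=\min\{F(t),F(-t)\}$. Under (S) this is nondecreasing for $t\ge0$. We combine a local estimate of Bernis type [3, 10] with conservation of energy.

**Lemma 5.** *Assume (S). Let $0<\delta\le1$, and let $u$ solve (1) on $[x_0-\delta,x_0+\delta]$, with $|u|\le2M$ there and $|u(x_0)|=M>0$. Then*
$$F_*(M/2)\le C(q)\big(|E|+M^2\delta^{-4}\big).$$

*Proof.* The function $u(x_0+\delta x)/M$ solves an equation of the same type, with parameter $q\delta^2$, potential $\delta^4M^{-2}F(M\,\cdot)$ and energy $\delta^4M^{-2}E$. So we may take $x_0=0$ and $M=\delta=1$, provided that our constants depend only on an upper bound for $|q|$.

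Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Put $X=\|\zeta^2u''\|_2$ and $Y=\|\zeta u'\|_2$. Testing (1) with $u\zeta^4$ and using (S) gives $X^2\le CX(Y+1)$. Integration by parts gives $Y^2\le C(X+Y)$. Hence $X,Y\le C$. So $u$ is bounded in $H^2(-\frac12,\frac12)$, and $|u'|\le C$ on that interval.

Conservation of energy reads
$$F(u)=E-(u'u'')'+\tfrac32(u'')^2-\tfrac q2(u')^2.$$
Integrating against $\zeta(2x)$ gives $\int_{-1/4}^{1/4}F(u)\le C(1+|E|)$. Since $|u(0)|=1$ and $|u'|\le C$, we have $F(u)\ge F_*(1/2)$ on an interval of fixed length around $0$. ∎

**Proof of (a).** Let $u$ be entire, and suppose that $M_0=|u(0)|$ is large, with $M_0^2\ge|E|$. Put
$$M_k=2^kM_0,\qquad r_k=\inf\{|x|:|u(x)|\ge M_k\}\in[0,\infty],$$
so that $r_0=0$. If $r_k<\infty$, apply Lemma 5 at one of the points $\pm r_k$, with $\delta=\min\{1,r_{k+1}-r_k\}$. This gives
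$$\min\{1,r_{k+1}-r_k\}\le\varepsilon_k:=CM_k^{1/2}F_*(M_k/2)^{-1/4}.$$
Since $F_*$ is monotone,
$$\sum_k\varepsilon_k\lesssim\int_{M_0/4}^\infty t^{-1/2}F_*(t)^{-1/4}\,dt.$$
By (KO), the sum is less than $1$ once $M_0>K(f,q,E)$. Then $r_k<1$ for all $k$, by induction. This is impossible, because $u$ is bounded on $[-1,1]$.

By translation invariance, $\|u\|_\infty\le K(f,q,E)$. The initial data $(M,0,\sqrt{2F(M)},0)$ have energy zero, so they lead to blow-up for large $M$. The last assertion follows from Lemma 4.

**Proof of (b).** Equation (1) is invariant under reflection and translation. So suppose that $u$ is unbounded on $[0,\omega)$, with $\omega<\infty$. For large $k$, let $x_k$ be the first point where $|u|=2^k$. Applying (2) with $j=1$ on $[0,x_k]$ gives
$$x_k-x_{k-1}\ge c\min\big\{1,\,(2^k/f^*(2^k))^{1/4}\big\},$$
with $c>0$ independent of $k$. Hence $\sum^\infty(2^k/f^*(2^k))^{1/4}<\infty$. As $f^*$ is nondecreasing, the integral in (b) converges, a contradiction.

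**Proof of (c).** Here $tf^*(t)=tf(t)\le F(2t)$ for $t>0$. So if (KO) fails, (b) applies. If (KO) holds, (a) applies. ∎

## 3. Proof of Theorem 2

### 3.1. A cyclic system

Put $\kappa=1.04$. Given $x_0$, let $\chi$ solve $\chi''+q\chi=0$ with $\chi(x_0)=1$ and $\chi'(x_0)=0$. Choose $h=h(q)>0$ so that $\kappa^{-1}\le\chi^2\le\kappa$ on $I=[x_0-h,x_0+h]$. Following the classical Pólya factorization, set
$$y_1=u',\qquad y_2=u''/\chi,\qquad y_3=\chi u'''-\chi'u''.$$
On $I$, equation (1) is equivalent to
$$u'=y_1,\qquad y_1'=\chi y_2,\qquad y_2'=\chi^{-2}y_3,\qquad y_3'=-\chi f(u).\tag{3}$$

Extend $\chi$ continuously by constants outside $I$, and consider (3) on $\mathbb R$. This class of systems is preserved by reflection of $x$, which changes the signs of $y_1$ and $y_3$. It is also preserved by changing the sign of the solution, which replaces $f(t)$ by $-f(-t)$.

An *arch* is a compact interval at whose ends $u$ vanishes and in whose interior $u\ne0$. A zero of $u$ is *outgoing* if $y_1y_2>0$ and $y_1y_3\ge0$ there.

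By (S), $y_3$ is nonincreasing wherever $u\ge0$. This has two consequences.

**(O1)** *A solution cannot blow up while keeping one sign.* Indeed, if $u\ge0$ on a bounded interval $[x_1,\omega)$, then $y_3,y_2,y_1,u$ are successively bounded above. So $u$ is bounded, and hence so are all the $y_j$.

**(O2)** *Suppose that a nonconstant solution has $u(\xi)>0$, $y_1(\xi)=0$ and $y_2(\xi),y_3(\xi)\le0$. Then $u$ has a first zero $z>\xi$, it is concave on $[\xi,z]$, and $z$ is outgoing.* Indeed, $y_3,y_2,y_1$ are nonpositive and nonincreasing after $\xi$ as long as $u>0$. Since $y_1\not\equiv0$, $u$ reaches zero, with $y_1(z)<0$. This forces $y_2(z)<0$.

**Lemma 6.** *Let $[z,z']$ be an arch of length $\ell$, with $z$ outgoing. Then $u$ has exactly one critical point $\xi$ in the arch. Put*
$$M=|u(\xi)|,\qquad V=\max_{[z,\xi]}|u'|,\qquad G=\max_{[z,z']}|f(u)|.$$
*The following hold with absolute constants.*

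1. *The zero $z'$ is outgoing, and $|u'(z')|\ge\frac65V\ge\frac65|u'(z)|$.*
2. *$M\le V\ell$, and $|u|\gtrsim V\ell$ on a subinterval of length $\gtrsim\ell$.*
3. *$|y_2(z)|\lesssim V/\ell\lesssim|y_2(z')|$.*
4. *$|y_j|\lesssim G\ell^{4-j}$ on the arch, for $j=1,2,3$.*
5. *$V\lesssim|y_1(z)|+|y_2(z)|\ell+|y_3(z)|\ell^2$.*

*Proof.* Assume $u>0$ inside the arch. Then $y_2$ is concave as a function of $\int\chi^{-2}dx$, a variable bi-Lipschitz equivalent to $x$. It is positive at $z$, and it must take negative values because $u$ returns to zero. So it changes sign at a unique point $\eta$, and $y_3<0$ on $[\eta,z']$. It follows that $y_1$ has a unique zero $\xi\in(\eta,z')$, that $V=y_1(\eta)$, and that $z'$ is outgoing.

Put $a=\eta-z$, $b=\xi-\eta$, $d=z'-\xi$ and $A=|y_2(\xi)|$. Both $|y_3|$ and $|y_2|$ are nondecreasing on $[\eta,z']$. Comparing their averages gives, for $0\le s\le b$,
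$$|y_2(\eta+s)|\le\kappa^2As/b,\qquad y_1(\xi-s)\ge\kappa^{-2}Vs/b.\tag{4}$$
Integrating, we get $V\le\kappa^3Ab/2$ and $M\ge\kappa^{-2}Vb/2$. On $[\xi,z']$ we have $u''\le-A/\kappa$, so
$$u'(z')^2\ge2AM/\kappa\ge2\kappa^{-6}V^2\ge(6/5)^2V^2.$$
This proves item 1.

Also $Ad^2/(2\kappa)\le M\le V(a+b)$ and $A\gtrsim V/b$. Thus $d\lesssim a+b$, so $\ell\asymp a+b$. Moreover $|y_2(z')|\ge A\gtrsim V/\ell$.

Let $N=\max_{[z,\eta]}y_2$. By concavity, $y_2(x)\gtrsim N\min\{x-z,\eta-x\}/a$ on $[z,\eta]$. Hence
$$y_1\gtrsim y_1(z)+Na\gtrsim V\quad\text{on }[z+a/2,\eta].$$
Together with (4), this gives $y_1\gtrsim V$ on $[z+a/2,\eta+b/2]$. On the second half of that interval, $u\gtrsim V\ell$. This proves item 2.

The last display also gives $V\gtrsim Na$. Concavity gives $|y_3(\eta)|\gtrsim N/a$, and therefore $V\gtrsim|y_3(\eta)|b^2\gtrsim Nb^2/a$. Thus $V\gtrsim N(a+b^2/a)\gtrsim N\ell$, which completes item 3.

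Each of $y_3,y_2,y_1$ vanishes somewhere on the arch, so item 4 follows by integrating (3). Item 5 follows by integrating $y_3\le y_3(z)$ twice. ∎

### 3.2. Time scales

Take common $t_0$ and $p$ for the two gauges, with $t_0$ so large that the assumed bound on $f$ holds for $t\ge t_0$. Extend the gauges to $(0,t_0]$ by $g_\pm(t)=tg_\pm(t_0)/t_0$. Define
$$\tau_\pm(t)=\big(t/g_\pm(t)\big)^{1/4},\qquad\Psi_\pm(v,s)=s^3g_\pm(vs)/v.$$
The function $\Psi_\pm$ is continuous and nondecreasing in $v$, and
$$\mu^4\,\Psi_\pm(v,s)\le\Psi_\pm(v,\mu s)\le\mu^{p+3}\,\Psi_\pm(v,s)\qquad(\mu\ge1).\tag{5}$$

Define $\theta_\pm(v)$ by $\Psi_\pm(v,\theta_\pm(v))=1$. This is the natural length of an arch with slope $v$. The function $\theta_\pm$ is nonincreasing. The number $t=v\theta_\pm(v)$ solves $t^3g_\pm(t)=v^4$. So $v\theta_\pm(v)$ increases to infinity, and $\theta_\pm(v)=\tau_\pm(t)$.

The mean $\Lambda$ is symmetric, increasing in each variable and homogeneous of degree one. It satisfies
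$$\Lambda(a,b)\asymp\frac{\max\{a,b\}}{1+|\log(a/b)|}.\tag{6}$$
Put $\lambda(v)=\Lambda(\theta_+(v),\theta_-(v))$, a nonincreasing function.

**Lemma 7.** *We have $\mathcal I<\infty$ if and only if $\int^\infty\lambda(v)\,dv/v<\infty$. In that case $\tau_\pm$ and $\theta_\pm$ tend to zero at infinity.*

*Proof.* Note that $\mathcal I=\int^\infty\Lambda(\tau_+,\tau_-)\,dt/t$. Put $v=(t^3\min\{g_+(t),g_-(t)\})^{1/4}$. Then $\log v$ is a bi-Lipschitz function of $\log t$.

Fix $t$, and suppose for instance that $\varrho=g_+(t)/g_-(t)\ge1$. Then $\theta_-(v)=\tau_-(t)$ and $\Psi_+(v,\tau_-(t))=\varrho$. By (5),
$$\varrho^{1/(p+3)}\le\theta_-(v)/\theta_+(v)\le\varrho^{1/4}=\tau_-(t)/\tau_+(t).$$
So (6) gives $\lambda(v)\asymp\Lambda(\tau_+(t),\tau_-(t))$, which proves the equivalence.

Both $\tau_\pm$ are nonincreasing, and $\tau_\pm(t)\gtrsim t^{-p/4}$ for large $t$. If one of them had a positive limit, (6) would give $\Lambda(\tau_+,\tau_-)\gtrsim1/\log t$, and so $\mathcal I=\infty$. ∎

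For consecutive arches $[z_n,z_{n+1}]$ starting at an outgoing zero $z_1$, write $\ell_n,M_n,V_n,G_n$ for the quantities in Lemma 6. Let $\sigma_n$ be the sign of $u$ on the $n$th arch. The signs alternate, and by item 1
$$R_n:=V_{n+1}/V_n\ge6/5.\tag{7}$$

### 3.3. Proof of Theorem 2(a)

**Step 1.** *If a solution of (3) has an outgoing zero $z_1$ with $v=|u'(z_1)|$ large, it blows up within a distance that tends to zero as $v\to\infty$.*

Fix a large $K>t_0$, and consider an outgoing zero $z$ with $y_1(z)\ge v$. As long as $0\le u\le K$ and $0\le x-z\le1$, system (3) gives $y_1\ge v-C_K$. So $u$ increases beyond $K$ if $v>K+C_K$.

Suppose that $u$ has no later zero. By (O1) it exists on $[z,\infty)$. If $y_2$ ever becomes negative, its concavity forces $u\to-\infty$. Otherwise $u$ keeps increasing, so eventually $f(u)\ge g_+(K)$, and then $y_3,y_2\to-\infty$. Both cases are contradictory.

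The same argument applies with the opposite sign. By Lemma 6 we therefore obtain infinitely many consecutive arches, all with $M_n>K$.

If $K$ is large enough, then $|u|\ge t_0$ on the subinterval in item 2. On that subinterval $|y_3'|\gtrsim g_{\sigma_n}(V_n\ell_n)$. Now, if a $C^1$ function satisfies $|\varphi'|\ge m$ on an interval of length $l$, then $|\varphi|\ge ml/4$ on a subinterval of length $l/4$. Applying this to $y_3,y_2,y_1,u$ in turn gives
$$\ell_n^4\,g_{\sigma_n}(V_n\ell_n)\lesssim M_n\le V_n\ell_n.$$
That is, $\Psi_{\sigma_n}(V_n,\ell_n)\lesssim1$. By (5),
$$\ell_n\lesssim\theta_{\sigma_n}(V_n).\tag{8}$$

Item 3, applied on both sides of $z_{n+1}$, gives $V_n/\ell_n\lesssim V_{n+1}/\ell_{n+1}$. So $\ell_n\gtrsim\ell_{n+1}/R_n$. Using (8) and the monotonicity of $v\theta_\pm(v)$, we get
$$\theta_{\sigma_{n+1}}(V_{n+1})\gtrsim\ell_{n+1},\qquad\theta_{\sigma_n}(V_{n+1})\ge\frac{\theta_{\sigma_n}(V_n)}{R_n}\gtrsim\frac{\ell_{n+1}}{R_n^2}.$$
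By (6) and (7), it follows that
$$\ell_{n+1}\lesssim\lambda(V_{n+1})\log R_n\le\int_{V_n}^{V_{n+1}}\lambda(s)\frac{ds}s.$$
Consequently
$$\sum_{n\ge1}\ell_n\lesssim\theta_+(v)+\theta_-(v)+\int_v^\infty\lambda(s)\frac{ds}s.$$
The right side tends to zero as $v\to\infty$, by Lemma 7. Since $V_n\to\infty$, Step 1 follows.

**Step 2.** *There is $K_1=K_1(f,q)$ such that, for an entire solution of (1), $|u|$ has no local maximum with value above $K_1$.*

Let $\xi$ be a local maximum point of $|u|$ with large value $M$, and form (3) with $x_0=\xi$. By the two symmetries we may assume $u(\xi)=M$ and $y_3(\xi)\le0$. Then (O2) applies.

While $u\ge M/2$, four integrations give $M-u(\xi+s)\gtrsim g_+(M)s^4$. So $u$ falls to $M/2$ within a distance $\lesssim\tau_+(M)$. By concavity it reaches an outgoing zero within twice that distance, with slope of size $\gtrsim M/\tau_+(M)$.

For large $M$, Lemma 7 and Step 1 now give blow-up inside $I$. There (3) is equivalent to (1), so this is a contradiction.

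**Step 3.** Suppose that $|u(x_1)|>K_1$. By Step 2, $|u|\ge|u(x_1)|$ on one of the two half-lines starting at $x_1$. After a translation, this half-line contains $[0,\pi]$.

Test (1) with $\sin^4x$ on $[0,\pi]$. There are no boundary terms, and we obtain
$$\int_0^\pi u\Big[24+(12q-240)\sin^2x+\Big(256-16q+\frac{f(u)}u\Big)\sin^4x\Big]dx=0.$$
By Lemma 7, $f(t)/t\to\infty$ as $|t|\to\infty$. So the bracket is positive if $|u(x_1)|$ exceeds a constant $K(f,q)$. This is impossible, since $u$ has one sign on $[0,\pi]$.

Thus $\|u\|_\infty\le K(f,q)$. Lemma 4 gives the assertion for $q\le0$. ∎

### 3.4. Proof of Theorem 2(b)

Since $f$ is locally Lipschitz and $f(0)=0$, we have $|f(\pm t)|\lesssim g_\pm(t)$ for all $t>0$.

Suppose that $u$ blows up at a right endpoint $\omega<\infty$, and form (3) with $x_0=\omega$. By (O1), the zeros of $u$ accumulate at $\omega$. Fix a zero $z_*\in I$ with $z_*<\omega$.

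We claim that $[z_*,\omega)$ contains an outgoing zero. Suppose not. Take any arch $[z,z']\subset[z_*,\omega)$, say a positive one, with maximum point $\xi$. By (O2) we must have $y_3(\xi)>0$. So (O2) applies to the reflected solution. It shows that $u$ is concave on $[z,\xi]$ and that $z$ is outgoing for the reflected solution.

Now apply item 1 of Lemma 6 repeatedly towards the left. The value of $|u'|$ grows by a factor of at least $6/5$ from each zero to the preceding one. As $u'$ is bounded on $[z_*,z]$, we reach $z_*$ in finitely many steps, and $|u'(z)|\le|u'(z_*)|$. By concavity, $|u(\xi)|\le h|u'(z_*)|$. The arch was arbitrary, so $u$ is bounded on $[z_*,\omega)$. This contradiction proves the claim.

We therefore have infinitely many consecutive arches starting at an outgoing zero, with $\sum\ell_n<\infty$ and $V_n\to\infty$. For $n\ge2$ put
$$S_n=\ell_{n-1}+\ell_n+\ell_{n+1},\qquad\vartheta_n=\theta_{\sigma_n}(V_n).$$
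By item 2, $G_n\lesssim g_{\sigma_n}(V_n\ell_n)$. Item 4 with $j=1$ then gives $\Psi_{\sigma_n}(V_n,\ell_n)\gtrsim1$, so $\vartheta_n\lesssim\ell_n\le S_n$. Likewise
$$\theta_{\sigma_{n-1}}(V_n)\le\theta_{\sigma_{n-1}}(V_{n-1})\lesssim S_n.$$
By (6),
$$\lambda(V_n)\lesssim\Lambda(\vartheta_n,S_n)\lesssim\frac{S_n}{1+|\log(S_n/\vartheta_n)|}.\tag{9}$$

Item 4 on the $n$th arch and item 5 on the next give $V_{n+1}\lesssim S_n^3\,g_{\sigma_n}(V_nS_n)$. That is, $R_n\lesssim\Psi_{\sigma_n}(V_n,S_n)$. By (5),
$$\log R_n\lesssim1+|\log(S_n/\vartheta_n)|.\tag{10}$$
Multiplying (9) and (10), we get
$$\int_{V_n}^{V_{n+1}}\lambda(v)\frac{dv}v\le\lambda(V_n)\log R_n\lesssim S_n.$$
Summing over $n$ and using Lemma 7 gives $\mathcal I<\infty$, a contradiction. ∎

## 4. Proof of Theorem 3

In this section $q>0$, $F\in C^2$ and $F\ge F(0)=0$. We combine shooting on an energy level, as in [12], with the substitution $\rho=(u')^{3/2}$ used by van den Berg and Vandervorst [2].

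### 4.1. The space of laps

Fix $E<0$. A *lap* is a solution of energy $E$ on an interval $[0,T]$, with $u'(0)=u'(T)=0$ and $u'>0$ in between. Write $P_0=u'''(0)$ and $P_1=u'''(T)$. Integrating (1) gives
$$P_1-P_0=-\int_0^Tf(u)\,dx.\tag{11}$$
A lap with $P_0=P_1=0$ extends by reflection to a nonconstant periodic solution.

**Lemma 8.** *Every lap has $T\le2\pi/\sqrt q$. Each of the pairs $(u(0),P_0)$ and $(u(T),P_1)$ maps the set of laps bijectively onto $\mathbb R^2$, and the transition map is a homeomorphism.*

*Proof.* At a critical point of a solution of energy $E$ we have $(u'')^2=2(F(u)-E)>0$. So $(u(0),P_0)$ determines a unique solution of energy $E$ with $u'(0)=0<u''(0)$.

While $u'>0$, conservation of energy shows that $w=\sqrt{u'}$ satisfies
$$w''+\frac q4w=\frac{E-F(u)}{2w^3}<0.$$
Thus $w$ is concave, and $u$ cannot blow up while $u'>0$. By Sturm comparison, $u'$ has a first positive zero $T\le2\pi/\sqrt q$.

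The zeros $0$ and $T$ of $u'$ are simple. Hence $T$, $u(T)$ and $P_1$ depend continuously on $(u(0),P_0)$. The same construction, run backwards from the maximum, gives a continuous inverse defined on all of $\mathbb R^2$. ∎

In particular, the sets of laps $\{P_0=0\}$, $\{P_1=0\}$ and $\{P_0\ge0\}$ are connected.

Call $\phi\in C^2[0,T]$ *admissible* if $\phi'$ vanishes at the endpoints and is positive in between. Here $T>0$ is arbitrary. Put
$$\mathcal A(\phi)=\int_0^T\Big(\tfrac12(\phi'')^2-\tfrac q2(\phi')^2+F(\phi)-E\Big)dx.$$

**Lemma 9.** *If $\mathcal A(\phi)<0$ for some admissible $\phi$, then there is a lap with $P_0\ge0$ and $P_1\ge0$.*

*Proof.* For an admissible function with range $[a,b]$, define $\rho(\phi(x))=\phi'(x)^{3/2}$. Then $\rho\in H_0^1(a,b)$, and
$$\mathcal A(\phi)=\int_a^b\Big(\tfrac29(\rho')^2-\tfrac q2\rho^{2/3}+(F(t)-E)\rho^{-2/3}\Big)dt.\tag{12}$$
Choose $R$ so that $[-R,R]$ contains the range of the given $\phi$. Minimize the right side of (12) over all $-R\le a\le b\le R$ and all nonnegative $\rho\in H_0^1(a,b)$.

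Extended by zero, a minimizing sequence is bounded in $H_0^1(-R,R)$. Along a subsequence, the endpoints converge and the functions converge weakly and uniformly. Weak lower semicontinuity and Fatou's lemma give a minimizer $(a,b,\rho)$. The minimum is negative, so $a<b$.

The minimizer is concave. Otherwise it would lie strictly below one of its chords on some subinterval. Replacing it there by the chord would not increase the first term of (12), and would strictly decrease the other two. Hence $\rho>0$ on $(a,b)$. So $\rho\in C^3(a,b)$, and it satisfies the Euler–Lagrange equation
$$\tfrac23\rho^{5/3}\rho''+\tfrac q2\rho^{4/3}+F(t)=E.\tag{13}$$

Since $F-E\ge|E|$, the number $T=\int_a^b\rho^{-2/3}dt$ is finite. Define $u$ on $(0,T)$ by $x=\int_a^{u(x)}\rho^{-2/3}dt$. Then
$$u'=\rho(u)^{2/3},\qquad u'u'''-\tfrac12(u'')^2=\tfrac23\rho(u)^{5/3}\rho''(u).$$
So (13) says that $u$ has constant energy $E$. Differentiating and dividing by $u'$ gives (1). Being bounded, $u$ extends as a solution to $[0,T]$, and it is a lap.

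Let $\psi$ be smooth and constant near each endpoint, with $\psi(0)\ge0\ge\psi(T)$. For small $\varepsilon>0$, the function $u+\varepsilon\psi$ is admissible and has range in $[a,b]$. By minimality,
$$0\le\int_0^T\big(u''\psi''-qu'\psi'+f(u)\psi\big)dx=P_0\psi(0)-P_1\psi(T).$$
Hence $P_0\ge0$ and $P_1\ge0$. ∎

Let $u^+$ be the lap with $u(0)=P_0=0$, and let $u^-$ be the lap with $u(T)=P_1=0$. Note that $u^+\ge0\ge u^-$.

**Lemma 10.** *Suppose that $\mathcal A$ takes a negative value, and that $f(u^+)\ge0\ge f(u^-)$. Then there is a nonconstant periodic solution of energy $E$.*

*Proof.* Suppose that no lap has $P_0=P_1=0$. By (11), $u^+$ has $P_1<0$ and $u^-$ has $P_0<0$.

The function $P_0$ does not vanish on the connected set $\{P_1=0\}$, which contains $u^-$. So $P_0<0$ on that set. Therefore $P_1$ does not vanish on the connected set $\{P_0\ge0\}$, which contains $u^+$. So $P_1<0$ on that set. This contradicts Lemma 9. ∎

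### 4.2. Proof of (a) and (b)

Suppose that $q^2>\frac{200}9\alpha$, and choose $\alpha<\alpha'<9q^2/200$. Then $F(t)\le\alpha't^2+C$ on one of the half-lines $t\ge0$ or $t\le0$. Put $k^2=q/10$. On $[0,\pi/(2k)]$ take $\phi=\mu\sin^3kx$ or $\phi=-\mu\cos^3kx$ respectively, with $\mu>0$. The triple angle formulas give
$$\int\phi^2:\int(\phi')^2:\int(\phi'')^2=1:\tfrac95k^2:9k^4.$$
Therefore
$$\mathcal A(\phi)\le\Big(\alpha'-\frac{9q^2}{200}\Big)\int\phi^2+\frac{(C-E)\pi}{2k}.$$
For every $E<0$, this is negative when $\mu$ is large. Under (S), Lemma 10 now proves (b).

If instead $q^2>4F''(0)$, take $\phi=-\mu\cos kx$ on $[0,\pi/k]$, with $k^2=q/2$. Then
$$\frac k\pi\,\mathcal A(\phi)=\frac{\mu^2}4\Big(F''(0)-\frac{q^2}4\Big)+o(\mu^2)-E\qquad(\mu\to0).$$
So in both cases of (a), $\mathcal A$ takes negative values for all $E<0$ close to zero.

*The case $F''(0)>0$.* Here $tf(t)\ge0$ near $0$. As $E\to0^-$, the Cauchy data defining $u^\pm$ tend to zero, and their lengths are at most $2\pi/\sqrt q$. So $u^\pm\to0$ uniformly. Lemma 10 therefore applies for all $E<0$ close to zero.

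*The case $F''(0)=0$.* If $f$ vanishes on an interval, then $a+\varepsilon\cos\sqrt q\,x$ is a solution for suitable $a$ and $\varepsilon\neq0$. Otherwise $f$ takes both signs in every neighbourhood of $0$, because $0$ minimizes $F$.

Let $u$ have initial data $(a,0,A,0)$ with $A>0$, and put $U=(u-a)/A$. Then $U$ has initial data $(0,0,1,0)$ and
$$U''''+qU''=-f(u)/A.$$
With zero right side the solution is $(1-\cos\sqrt q\,x)/q$. So we can fix $\delta=\delta(q)>0$ with the following two properties on $[0,2\pi/\sqrt q]$:

- as long as the right side is bounded in absolute value by $2\delta$, we have $|U|<3/q$;
- if this bound holds on the whole interval, then $U'$ has a first positive zero $T$ there, and it is simple.

Choose $r>0$ with $|f'|\le\delta q/4$ on $[-2r,2r]$. For small $A\le qr/3$ there is an interval $J\subset[-r,r]$ on which $|f|\le\delta A$, with $f=\delta A$ at one end and $f=-\delta A$ at the other.

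Let $a\in J$. As long as $|U|\le3/q$, we have $|f(u)-f(a)|\le\frac34\delta A$. By the first property and continuity, this holds on all of $[0,2\pi/\sqrt q]$. Hence $u'''(T)=-\int_0^Tf(u)$ is continuous in $a\in J$ and has opposite signs at the two ends of $J$. At a zero of this function, reflection gives a nonconstant periodic solution. ∎

### 4.3. Proof of (c)

Let $u$ be a periodic solution. Integrals and $L^2$ norms are taken over one period, and all constants below depend only on $\alpha$ and $q$. Put
$$\|v\|_*^2=\|v''\|^2+\|v\|^2,\qquad Q(v)=\|v''\|^2-q\|v'\|^2+2\alpha\|v\|^2,$$
and note that $\|v'\|\le\|v\|_*$.

For a positive periodic $C^2$ function $v$, integration by parts gives $\int v''(v')^2/v=\frac13\int(v')^4/v^2$, as in [4]. Expanding the square therefore yields
$$0\le\int\Big(v''-\frac{2(v')^2}{3v}+3k^2v\Big)^2=\|v''\|^2-10k^2\|v'\|^2+9k^4\|v\|^2.$$
Choose $k$ with $9k^4=2\alpha$. The hypothesis says that $q<10k^2$. So there is $c>0$ such that
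$$Q(v)\ge c\|v\|_*^2\quad\text{for all periodic }v\ge0\text{ of class }C^2,\tag{14}$$
where nonnegative $v$ are handled by passing to the limit in $v+\varepsilon$.

Let $u_+=\max\{u,0\}$ and $m(x)=\max_{|s|\le1}u_+(x+s)$. Let $W$ be the convolution of $m$ with a fixed nonnegative mollifier supported in $[-1,1]$. Then $W\ge u$ and $\|W\|_*\le C\|m\|$. Moreover
$$m(x)^2\le\int_{x-1}^{x+1}\big(\tfrac12u_+^2+2u_+|u'|\big),$$
so $\|m\|^2\le5\|u_+\|\,\|u\|_*$.

Apply (14) to $v=W-u$. Since $Q$ is a bounded quadratic form for $\|\cdot\|_*$, Young's inequality gives
$$Q(u)\ge c'\|u\|_*^2-C\|W\|_*^2\ge\tfrac{c'}2\|u\|_*^2-K_0\|u_+\|^2,$$
with $c'>0$ and $K_0=K_0(\alpha,q)$.

On the other hand, testing (1) with $u$ gives
$$0=Q(u)+K\int u(e^u-1)\ge Q(u)+K\|u_+\|^2.$$
For $K\ge K_0$, these two inequalities force $u\equiv0$. ∎
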